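\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Pred}{\mathbf{Pred}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Rat}{\mathrm{Rat}}
\newcommand{\BS}{\mathrm{BS}(1,2)}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\NL}{\cl{NL}}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\rej}{\mathtt{r}}
\newcommand{\Id}{\mathrm{Id}_{\rej}}
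\newcommand{\plug}{\mathbin{::}}
\newcommand{\meas}[1]{\llbracket #1\rrbracket}

\begin{document}

\title{Interaction Graphs: Measure-Preserving Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seiller characterised $\cl{coNL}$ by a group of measure-preserving maps in a model of linear logic. We determine all the classes obtained when this group is multiplied by a probability-measure-preserving action: they are exactly the classes closed under conjunctive nondeterministic logspace reductions. In particular, $\cl{P}$, $\cl{coNP}$ and $\cl{PSPACE}$ are characterised by the free actions of explicit finitely presented groups. Moreover, all the classes can be obtained from actions with the same orbits, and each one is obtained from two actions which are not orbit equivalent. The latter fact refutes, for orbit equivalence, Seiller's conjecture that inequivalent actions characterise different classes.
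\end{abstract}

\section{Introduction}

Implicit computational complexity describes complexity classes without placing explicit bounds on the time or space used by a machine. One of its branches looks for such descriptions in the semantics of linear logic. Following a proposal of Girard \cite{girard}, Aubert and Seiller described $\cl{coNL}$ by means of operators built from finite permutations \cite{aubertseiller}. Seiller then moved this result into his \emph{interaction graphs} models \cite{graphings}, where a program is a graph whose edges are realised by maps from a chosen monoid, the \emph{microcosm}. The main theorem of \cite{nda} states that the microcosm $\m_k$ permuting $k$ coordinates of the Hilbert cube characterises co-nondeterministic $k$-head automata, and that the union $\m_\infty$ characterises $\cl{coNL}$.

That paper leaves two questions. The first is which other classes can be reached; $\cl{P}$ and $\cl{coNP}$ are named as targets. The furthest answer we know of is Seiller's sequel \cite{probabilistic}. By varying the tests and the kind of graphings, it treats deterministic, nondeterministic and probabilistic multihead automata, hence $\cl{L}$, $\NL$ and $\cl{PL}$. It also states characterisations of $\cl{P}$ and $\cl{PP}$, for which the space receives an additional factor holding a stack. The stack operations are neither bijective nor measure-preserving on images, so these microcosms are no longer group actions. The second question is whether invariants from orbit equivalence theory, such as cost, can separate classes. It is conjectured in \cite{nda,towards} that inequivalent actions characterise different classes.

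We let an arbitrary group act on the additional factor, preserving a probability measure, and keep the words and the test of \cite{nda}. The resulting machines are related to automata with a group register \cite{mitranastiebe,kambites}. The closest precedent for our main argument is a theorem of Vyalyi \cite{vyalyi}: up to disjunctive nondeterministic logspace reductions, every non-empty language is equivalent to the problem of deciding whether a regular language meets some fixed \emph{filter}. We borrow his idea of taking as filter the complement of a set of code words. His construction itself does not apply here. It makes every infinite regular language meet the filter, whereas the sets we test are closed under products. Furthermore, our filter has to be the set of elements with periodic points in a measure-preserving action.

\subsection*{Contributions and Outline}

This paper makes three contributions. Firstly, we replace the characterisation of individual classes by a necessary and sufficient condition (Theorem~\ref{thm:main}). A class is characterised by the product of $\m_\infty$ with an action if and only if it is closed under conjunctive $\NL$ reductions. The trivial action gives Seiller's characterisation of $\cl{coNL}$. Others give $\cl{PL}$, $\cl{P}$, $\cl{PP}$, and also $\cl{NP}$, $\cl{BPP}$, $\cl{BQP}$, $\cl{EXP}$ and every level of the polynomial hierarchy. With $\m_1$ in place of $\m_\infty$, closure under deterministic reductions is sufficient, which adds $\cl{L}$.

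Secondly, the actions in this theorem are built from the class, so we also give characterisations which do not mention it (Theorem~\ref{thm:free}). Every free action of $\F_2$, of $(\F_2\times\Z)*\Z$ and of $\BS*\Z$ characterises $\cl{P}$, $\cl{coNP}$ and $\cl{PSPACE}$ respectively.

Thirdly, we show that the orbits of a microcosm do not determine its class, and that the class does not determine the orbits up to isomorphism (Theorem~\ref{thm:geometry}).

Sections 2 and 3 recall the models and define the machines. Section 4 proves the two directions of the general characterisation, and Section 5 deals with free actions. The conclusion assembles the main theorem and draws its logical and geometric consequences.

\section{Interaction Graphs Models}

We recall what we need from \cite{graphings,nda}.

\subsection{Basic Definitions}

A \emph{microcosm} on a measure space is a monoid of non-singular transformations which send measurable sets to measurable sets. All our microcosms will be groups of measure-preserving bijections.

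\begin{definition}[Graphing]
An \emph{$\m$-graphing} consists of a measurable \emph{support} $V$, a finite set of states called its \emph{dialect}, and countably many weighted \emph{edges}. An edge has an input state, an output state, and a \emph{realiser}: the restriction of an element of $\m$ to a measurable subset of $V$, its \emph{source}, with image in $V$.
\end{definition}

In the characterisation of \cite{nda}, weights only serve to recognise the cycles that visit the test. Accordingly, our edges are either \emph{plain} or \emph{flagged}.

\subsection{Paths and Execution}

An \emph{alternating path} between graphings $F$ and $F'$ is a sequence of edges taken in turn from $F$ and $F'$, in which the output state of an edge is the input state of the next edge from the same graphing. It is realised by the composite of the realisers, a partial map. It is a \emph{cycle} if these conditions hold cyclically. The \emph{execution} $F\plug F'$ is the graphing whose edges are the alternating paths, restricted to the points that start and end outside the intersection of the two supports.

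\subsection{Orthogonality and Models}

For our weights, the \emph{measurement} of \cite{nda} reads
\[
\meas{F,F'}=\sum_{\pi}\int\frac{dx}{\rho_\pi(x)} .
\]
The sum is over representatives, up to rotation, of the primitive alternating cycles that contain a flagged edge. The integral is over the domain of the realiser of $\pi$, and $\rho_\pi(x)$ is the period of $x$ under this realiser. A non-periodic point has $\rho_\pi(x)=\infty$ and contributes nothing.

The \emph{projects} we use are pairs $(a,F)$ of a real number and a graphing. Their execution is $(a+a'+\meas{F,F'},F\plug F')$. Two projects with the same support are \emph{orthogonal} when $a+a'+\meas{F,F'}\notin\{0,\infty\}$. From this relation, extended to formal sums of graphings, Seiller builds a model of multiplicative-additive linear logic for every microcosm \cite[Theorem~1]{graphings}.

\section{Words, Machines, Tests}

\subsection{General Situation}

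An \emph{action} $\alpha$ will always be a right action of a group $G$ by measure-preserving bijections of a standard probability space $(Y,\nu)$. The group need not be countable.

\begin{definition}[Microcosms]
We work on $\Z\times[0,1]^{\N^*}\times Y$, with the product of the counting measure, the Lebesgue measures and $\nu$. For $k\geqslant1$, the microcosm $\m_k[\alpha]$ consists of the maps
\[
(z,\mathbf{s},y)\mapsto(z+z',\sigma(\mathbf{s}),y\cdot g),
\]
where $z'\in\Z$, $g\in G$, and $\sigma$ permutes the first $k$ coordinates of $\mathbf{s}$. We let $\m_\infty[\alpha]=\bigcup_k\m_k[\alpha]$.
\end{definition}

When $Y$ is a point, these are the microcosms $\m_k$ and $\m_\infty$ of \cite{nda}. The following set will turn out to be the only relevant feature of $\alpha$.

\begin{definition}
Let $\Fix(g)$ be the set of fixed points of $g$ in $Y$. We define
\[
\Per(\alpha)=\{g\in G\mid \nu(\Fix(g^m))>0\text{ for some }m\geqslant1\}.
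\]
\end{definition}

This set contains $1$ and is invariant under conjugation. For $m\neq0$, it contains $g$ if and only if it contains $g^m$.

\begin{examples}
If $G$ is a torsion group, then $\Per(\alpha)=G$. Call $\alpha$ \emph{free} if $\Fix(g)$ is null for all $g\neq1$. If $G$ is torsion-free and $\alpha$ is free, then $\Per(\alpha)=\{1\}$. Every countable group has a free action, the Bernoulli shift on $[0,1]^G$.
\end{examples}

\subsection{Representation of Binary Words}

The \emph{ports} are the six pairs in $\{\star,0,1\}\times\{\In,\Out\}$ and two symbols $\mathtt{a},\rej$. We fix an injection $\Psi$ from ports to $\Z$, and write $\langle f\rangle$ for the block $\{\Psi(f)\}\times[0,1]^{\N^*}\times Y$. A word $w=a_1\dots a_n$ is read on a circular tape with positions in $\Z_{n+1}=\Z/(n+1)\Z$, where $a_0=\star$.

\begin{definition}
A \emph{representation} $W$ of $w$ is determined by an integer $N>n$ and by distinct intervals $I_p$, $p\in\Z_{n+1}$, of the form $[i/N,(i+1)/N)$ with $0\leqslant i<N$. It has a single state, and two plain edges for each $p$:
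\begin{itemize}
\item from $\langle a_p,\Out\rangle\cap\{s_1\in I_p\}$ onto $\langle a_{p+1},\In\rangle\cap\{s_1\in I_{p+1}\}$;
\item from $\langle a_p,\In\rangle\cap\{s_1\in I_p\}$ onto $\langle a_{p-1},\Out\rangle\cap\{s_1\in I_{p-1}\}$.
\end{itemize}
Both translate the coordinates $z$ and $s_1$ and leave the others unchanged. The support of $W$ is the union of the blocks other than $\langle\mathtt{a}\rangle$ and $\langle\rej\rangle$.
\end{definition}

As in \cite{nda}, these translations belong to a larger ambient microcosm and are not available to machines.

\subsection{Predicate Machines and Tests}

\begin{definition}[Machines]
An \emph{$\m_k[\alpha]$-machine} is an $\m_k[\alpha]$-graphing, supported on the eight blocks, with finitely many edges, each of which is plain and has a block as its source.
\end{definition}

An edge is thus given by ports $f,f'$, states $q,q'$, a permutation $\sigma$ and an element $g\in G$. We write it $(f,q)\xrightarrow{\sigma,g}(f',q')$. That sources are whole blocks is the convention used in the proofs of \cite[Section~4]{nda}; we make it part of the definition.

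\begin{definition}[Acceptance]
Let $\Id$ be the graphing of support $\langle\mathtt{a}\rangle\cup\langle\rej\rangle$ with one state and one flagged edge, the identity of $\langle\rej\rangle$. A machine $M$ \emph{accepts} $W$ if $(0,M)\plug(0,W)$ is orthogonal to $(\zeta,\Id)$ for all $\zeta\neq0$. Otherwise it \emph{rejects} $W$.
\end{definition}

\begin{proposition}\label{prop:cycles}
$M$ rejects $W$ if and only if some alternating cycle between $M$ and $W\cup\Id$ contains the flagged edge and fixes every point of a set of positive measure.
\end{proposition}

\begin{proof}
We have $\meas{M,W}=0$ since all edges involved are plain. As $\zeta$ ranges over all non-zero reals, $M$ accepts exactly when $\meas{M\plug W,\Id}=0$. Unfolding the edges of $M\plug W$ identifies the cycles in this measurement with the cycles between $M$ and $W\cup\Id$ through the flagged edge. The measurement is non-zero exactly when one of them has a non-null set of periodic points, that is, when a power of one of them has a non-null set of fixed points.
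\end{proof}

Lemma~\ref{lem:technical} will show that the test is \emph{uniform}: acceptance depends on $w$ only, and not on $W$. We write $\mathcal{L}(M)$ for the set of accepted words, and $\Pred(\m)$ for the class of languages of $\m$-machines.

\section{Characterising the Closed Classes}

\subsection{Conjunctive Reductions}

A function is \emph{$\cl{L}$-computable} if a deterministic logspace transducer computes it, and \emph{$\NL$-computable} if such a transducer with an oracle in $\NL$ does. We use freely the equality $\NL=\cl{coNL}$ \cite{immerman,szelepcsenyi} and its standard consequences: $\NL$-computable functions compose, and the preimage of a language of $\NL$ under such a function is in $\NL$.

\begin{definition}
Let $\cl{K}$ be $\cl{L}$ or $\NL$. A language $A$ is \emph{$\cl{K}$-reducible} to languages $A_1,\dots,A_m$ ($m\geqslant0$) if there is a $\cl{K}$-computable function with the following property. It maps each word $w$ to a possibly empty list of items, each being a pair $(i,u)$ or the symbol $\bot$; and $w\in A$ if and only if $\bot$ is absent and $u\in A_i$ for all listed pairs $(i,u)$.

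A class of binary languages is \emph{$\cl{K}$-closed} if it contains every language which is $\cl{K}$-reducible to finitely many of its members.
\end{definition}

\begin{examples}\label{ex:closed}
Taking $m=0$ shows that $\cl{K}$ is the least $\cl{K}$-closed class. Any class containing $\cl{P}$ and closed under joins and polynomial-time conjunctive reductions is $\NL$-closed. This covers $\cl{P}$, $\cl{NP}$, $\cl{coNP}$, $\Sigma^p_j$, $\Pi^p_j$, $\cl{PH}$, $\cl{BPP}$, $\cl{BQP}$, $\cl{P/poly}$, $\cl{PSPACE}$, $\cl{EXP}$ and, by \cite{fortnowreingold}, $\cl{PP}$. The class $\cl{PL}$ is $\NL$-closed because $\cl{PL}^{\cl{PL}}=\cl{PL}$ \cite{ogihara}.
\end{examples}

\subsection{Machines as Graphs}

\begin{definition}
For a finite set $S\subseteq G$, an \emph{$S$-graph} is a finite directed multigraph whose arcs have labels in $S$, some arcs being \emph{marked}. The label of a walk is the product of the labels of its arcs, and a walk is marked if it uses a marked arc. The graph is \emph{safe} if no marked closed walk has its label in $\Per(\alpha)$.
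\end{definition}

Changing the starting point of a closed walk conjugates its label, so the starting point plays no role here.

Let $M$ be an $\m_\infty[\alpha]$-machine. Being finite, it is an $\m_k[\alpha]$-machine for some $k$. For $w$ of length $n$, we define a graph $\Gamma(M,w)$. Its vertices are the triples $(f,q,\mathbf{p})$ of a port, a state and a tuple $\mathbf{p}\in\Z_{n+1}^k$. Let $\mathbf{e}_1=(1,0,\dots,0)$. For each edge $(f,q)\xrightarrow{\sigma,g}(f',q')$ and each $\mathbf{p}$, with $\mathbf{p}'=\sigma(\mathbf{p})$, there is an arc labelled $g$ from $(f,q,\mathbf{p})$ to
\[
\begin{array}{ll}
((a_{p'_1+1},\In),q',\mathbf{p}'+\mathbf{e}_1)&\text{if }f'=(a_{p'_1},\Out),\\
((a_{p'_1-1},\Out),q',\mathbf{p}'-\mathbf{e}_1)&\text{if }f'=(a_{p'_1},\In),\\
(\rej,q',\mathbf{p}')&\text{if }f'=\rej.
\end{array}
\]
The arcs of the third kind are marked. There are no other arcs. The next lemma extends the decomposition into cubes used in \cite{nda}.

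\begin{lemma}[Technical Lemma]\label{lem:technical}
For every representation $W$ of $w$, the machine $M$ accepts $W$ if and only if $\Gamma(M,w)$ is safe.
\end{lemma}

\begin{proof}
To a vertex $(f,q,\mathbf{p})$ attach the cell of those points of $\langle f\rangle$ with $s_j\in I_{p_j}$ for all $j\leqslant k$. Call $s_j-\min I_{p_j}$ the $j$-th offset of such a point. An arc stands for an edge of $M$ followed by an edge of $W\cup\Id$. This pair maps the cell of the origin of the arc onto the cell of its end. It permutes the $k$ offsets, fixes the coordinates $s_j$ with $j>k$, and acts on $Y$ by the label.

Suppose a marked closed walk has label $g$, with $\nu(\Fix(g^m))>0$. Repeating it $m\cdot k!$ times gives an alternating cycle which fixes all points of the initial cell with $y\in\Fix(g^m)$. By Proposition~\ref{prop:cycles}, $M$ rejects.

Conversely, take a cycle as in Proposition~\ref{prop:cycles}, rotated so as to start with an edge of $M$. It acts on $Y$ by the product $g$ of the group elements along it, and $\nu(\Fix(g))>0$ by Fubini's theorem. Follow one of its fixed points. Before each edge of $M$, record the port, the state and the tuple $\mathbf{p}$ given by $s_j\in I_{p_j}$, with $p_j=0$ when $s_j$ lies in none of the intervals. An edge of $W$ applies only when $s_1$ lies in one of the intervals, so these records follow arcs of $\Gamma(M,w)$. They form a marked closed walk with label $g\in\Per(\alpha)$.
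\end{proof}

For fixed $M$, the map $w\mapsto\Gamma(M,w)$ is $\cl{L}$-computable, and the labels range over a fixed finite set.

\subsection{Graphs as Machines}

Machines are more easily programmed through automata. An \emph{$\alpha$-automaton} with $k$ heads has a finite set $Q$ of states and finitely many transitions, of two kinds.
\begin{itemize}
\item A \emph{move} $(q,j,c,d,g,q')$ applies in state $q$ when head $j$ reads $c$. It shifts this head by $d=\pm1$, enters $q'$, and has label $g\in G$.
\item A \emph{marked transition} $(q,q')$ changes the state only, and has label $1$.
\end{itemize}
On input $w$, this defines a labelled graph on the set $Q\times\Z_{n+1}^k$ of all configurations. The automaton accepts $w$ if this graph is safe. There is no initial configuration.

\begin{lemma}\label{lem:automata}
The language of an $\alpha$-automaton with $k$ heads is in $\Pred(\m_k[\alpha])$.
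\end{lemma}

\begin{proof}
Let $\tau_i$ exchange $1$ and $i$, with $\tau_1$ the identity. The machine $M$ has dialect $Q\times\{1,\dots,k\}$. For all ports $f$ and all $i\leqslant k$, a move and a marked transition give respectively the edges
\[
(f,(q,i))\xrightarrow{\tau_j\circ\tau_i,\;g}(f',(q',j)),
\qquad
(f,(q,i))\xrightarrow{\tau_i,\;1}(\rej,(q',1)),
\]
where $f'=(c,\Out)$ if $d=1$ and $f'=(c,\In)$ if $d=-1$.

The map $(f,(q,i),\mathbf{p})\mapsto(q,\tau_i(\mathbf{p}))$ sends arcs of $\Gamma(M,w)$ to arcs of the configuration graph, preserving labels and marks. Conversely, an arc of the configuration graph lifts from every vertex above its origin, and the end of the lift depends on the arc only. A closed walk therefore lifts to a closed walk, starting at the vertex determined by its last arc. So one graph is safe if and only if the other is, and Lemma~\ref{lem:technical} applies.
\end{proof}

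\begin{proposition}\label{prop:families}
Let $S\subseteq G$ be finite, and let $w\mapsto\Gamma_w$ be an $\NL$-computable map from words to $S$-graphs. Then $\{w\mid\Gamma_w\text{ is safe}\}$ is in $\Pred(\m_\infty[\alpha])$.
\end{proposition}

\begin{proof}
We may assume that $1\in S$. Replace the graph of the empty word by a single vertex, carrying a marked loop labelled $1$ if that graph was unsafe. After adding isolated vertices, we may then identify the vertex set of $\Gamma_w$ with $\Z_{n+1}^c$, for a constant $c$. Whether there is an arc from $v$ to $v'$ with a given label and mark is an $\NL$ predicate of $(w,v,v')$.

The automaton has $c$ heads storing a vertex, and some work heads. Work heads placed on $\star$ serve as counters from $0$ to $n$, and finitely many such counters simulate any nondeterministic logspace computation \cite{hartmanis}. The case $n=0$ is detected and handled by the finite control. From a distinguished state $q_0$, the automaton performs a \emph{round} in three phases, which use disjoint sets of states.
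\begin{enumerate}
\item It guesses an arc leaving the stored vertex $v$, and verifies that this arc exists, blocking if the verification fails. It replaces $v$ by the end of the arc, keeps the label $g$ and the mark in its state, and returns the work heads to $\star$.
\item If the arc is marked, it takes a marked transition.
\item It checks that each work head is on $\star$, by moving it one step from $\star$ and back. The last of these moves has label $g$ and enters $q_0$.
\end{enumerate}
All other transitions are unmarked, have label $1$, and do not enter $q_0$.

Call \emph{checkpoint} a configuration with state $q_0$ and all work heads on $\star$. Checkpoints correspond to vertices of $\Gamma_w$. There is a round from one checkpoint to another with a given label and mark exactly when $\Gamma_w$ has such an arc. Hence each marked closed walk of $\Gamma_w$ gives one in the configuration graph, with the same label.

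Conversely, consider any marked closed walk in the configuration graph. After a marked transition it has to complete phase 3, so it visits a checkpoint. Read from there, it is a sequence of rounds between checkpoints, and gives a marked closed walk of $\Gamma_w$ with the same label. We conclude by Lemma~\ref{lem:automata}.
\end{proof}

\begin{theorem}\label{thm:necessary}
For every action $\alpha$, the class $\Pred(\m_\infty[\alpha])$ is $\NL$-closed.
\end{theorem}

\begin{proof}
Let $A$ be $\NL$-reducible to $\mathcal{L}(M_1),\dots,\mathcal{L}(M_m)$. Given $w$, compute its list. Let $\Gamma_w$ be the disjoint union of the graphs $\Gamma(M_i,u)$ for the listed pairs $(i,u)$, and of a marked loop labelled $1$ for each $\bot$. This map is $\NL$-computable. By Lemma~\ref{lem:technical}, $\Gamma_w$ is safe if and only if $w\in A$. Now apply Proposition~\ref{prop:families}.
\end{proof}

\subsection{A Universal Action}

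For the converse we construct a single action, whose restrictions to subgroups will give all closed classes. Let $\F$ be the free group on the letters
\[
x_0,\ x_1,\qquad t_i\ \ (i\geqslant1),\qquad c_A\ \ (A\subseteq\{0,1\}^*).
\]
For a binary word $u=u_1\dots u_l$, let $x_u=x_{u_1}\cdots x_{u_l}$. The letters $t_i$ serve only to control the orbits.

\begin{definition}
A \emph{certificate} is a conjugate in $\F$ of an element $(c_Ax_u)^m$ with $u\in A$ and $m\neq0$.
\end{definition}

Thus a cyclically reduced word is a certificate exactly when it, or its inverse, is a cyclic shift of $(c_Ax_u)^m$ with $u\in A$ and $m\geqslant1$. We write $\Lambda=\Q+\Q\sqrt2$.

\begin{theorem}\label{thm:action}
There is an action $\upsilon$ of $\F$ on $[0,1)$, preserving the Lebesgue measure, such that:
\begin{enumerate}
\item $\Per(\upsilon)$ is the complement of the set of certificates;
\item under any subgroup containing all the $t_i$, the orbit of a point $y$ is $(y+\Lambda)\cap[0,1)$.
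\end{enumerate}
\end{theorem}

\begin{proof}
Each element which is not a certificate will receive an interval of fixed points. There are uncountably many elements, so we first truncate them. Let $\kappa_n$ send $c_A$ to $c_{A\cap\{0,1\}^{\leqslant n}}$ and fix the other letters. A \emph{pattern} is a pair $(n,h)$, where $h$ is a cyclically reduced word on the letters in the image of $\kappa_n$, with $1\leqslant|h|\leqslant n$, and $h$ is not a certificate. There are countably many patterns. List them as $(n_j,h_j)_{j\geqslant0}$, so that $t_i^{\pm1}$ occurs in $h_j$ only if $i\leqslant j$. This can be arranged by inserting copies of the pattern $(1,x_0)$.

\emph{Construction.} Fix $j$, and write $h_j=b_1^{\varepsilon_1}\cdots b_\ell^{\varepsilon_\ell}$ with letters $b_i$ and signs $\varepsilon_i$. Draw a polygon on the vertex set $\Z_\ell$. Its $i$-th side is an arc labelled $b_i$, going from $i-1$ to $i$ if $\varepsilon_i=1$, and from $i$ to $i-1$ otherwise. Since $h_j$ is cyclically reduced, two arcs with the same label share neither their origin nor their end. For each letter $b$, the arcs labelled $b$ thus form a partial injection of $\Z_\ell$. As in Stallings' proof of M.~Hall's theorem \cite{stallings}, extend it to a permutation $\beta_b$.

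Cut $Y_j=[1-2^{-j},1-2^{-j-1})$ into $\ell$ equal half-open intervals, and so identify it with $\Z_\ell\times\R/\Z$. A letter $a$, with $b=\kappa_{n_j}(a)$, acts on $Y_j$ by
\begin{equation}\label{eq:action}
(v,\theta)\cdot a=
\begin{cases}
(\beta_b(v),\theta)&\text{if an arc labelled $b$ leaves $v$,}\\
(\beta_b(v),\theta+\sqrt2)&\text{otherwise.}
\end{cases}
\end{equation}
There is one exception: $t_i$ follows this rule only when $j\geqslant i$. On the remaining interval $[0,1-2^{-i})$, it adds $\lambda_i$ modulo $1-2^{-i}$. Here $(\lambda_i)$ is a sequence in $\Lambda\cap(0,1)$ which takes every value infinitely often. Each letter acts by a measure-preserving bijection of $[0,1)$, and this defines $\upsilon$.

\emph{Non-certificates are in $\Per(\upsilon)$.} It suffices to treat a non-empty cyclically reduced word $g$ which is not a certificate. Choose $n\geqslant|g|$ such that $\kappa_n$ is injective on the letters of $g$. Then $h=\kappa_n(g)$ is cyclically reduced. Suppose $h$ were a certificate, with $h^{\pm1}$ a cyclic shift of $(c_Bx_u)^m$ and $u\in B$. Then $g^{\pm1}$ would be a cyclic shift of $(c_Ax_u)^m$, where $c_A$ is the only letter of $g$ sent to $c_B$. Since $B\subseteq A$, the word $g$ would be a certificate.

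So $(n,h)=(n_j,h_j)$ for some $j$. By the choice of the enumeration, all letters of $g$ act on $Y_j$ by \eqref{eq:action}. Reading $g$ from $(0,\theta)$ goes once around the polygon and never changes $\theta$. Hence $g$ fixes $\{0\}\times\R/\Z$ pointwise.

\emph{Certificates are not in $\Per(\upsilon)$.} It suffices to show that $(c_Ax_u)^m$ has no fixed point when $u\in A$ and $m\geqslant1$. Its letters act on every $Y_j$ by \eqref{eq:action}. Suppose it fixes a point of $Y_j$, and let $B=A\cap\{0,1\}^{\leqslant n_j}$. As no inverse letter occurs, $\theta$ increases by $d\sqrt2$, where $d$ counts the uses of the second case of \eqref{eq:action}. Therefore $d=0$, and $(c_Bx_u)^m$ labels a directed closed walk in the polygon.

A polygon has such a walk only if all its sides point the same way round. So $(c_Bx_u)^m$ is a power of a cyclic shift $h'$ of $h_j$ or $h_j^{-1}$. The word $c_Bx_u$ contains $c_B$ once and is thus not a proper power. By uniqueness of primitive roots of words, $h'$ is a power of $c_Bx_u$. In particular $|u|<|h_j|\leqslant n_j$, so that $u\in B$. Then $h_j$ is a certificate, a contradiction.

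\emph{Orbits.} All intervals used have rational endpoints, so every letter moves every point by an element of $\Lambda$. Conversely, let $y<y'$ with $y'-y\in\Lambda$. There is an $i$ with $\lambda_i=y'-y$ and $y'<1-2^{-i}$, and then $y\cdot t_i=y'$.
\end{proof}

\begin{definition}
For a class $\C$ of languages, $\alpha_\C$ is the restriction of $\upsilon$ to the subgroup generated by $x_0$, $x_1$, the $t_i$, and the $c_A$ with $A\in\C$.
\end{definition}

This subgroup is countable whenever $\C$ is.

\begin{theorem}\label{thm:sound}
For every class $\C$, we have $\C\subseteq\Pred(\m_1[\alpha_\C])$.
\end{theorem}

\begin{proof}
For $A\in\C$, take the one-head automaton with the three moves
\[
(q_0,1,\star,+1,c_A,q_1),\qquad(q_1,1,0,+1,x_0,q_1),\qquad(q_1,1,1,+1,x_1,q_1)
\]
and the marked transition $(q_1,q_0)$. The state $q_0$ can be left only from $\star$. Hence, up to rotation, the marked closed walks on input $w$ have labels $(c_Ax_w)^m$ with $m\geqslant1$. These are certificates if and only if $w\in A$. We conclude by Theorem~\ref{thm:action} and Lemma~\ref{lem:automata}.
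\end{proof}

\subsection{Machines as Reductions}

We must now show that machines extract nothing more from $\upsilon$ than a conjunction of queries. A graph has closed walks of unbounded length, and their labels may cancel in arbitrary ways. We shall see that each marked arc nevertheless asks at most one question. We use two classical results.

\begin{theorem}[Lyndon and Sch\"utzenberger \cite{lyndonschutzenberger}]\label{thm:ls}
If $g^l h^m=f^p$ in a free group, with $l,m,p\geqslant2$, then $g$ and $h$ commute.
\end{theorem}

\begin{theorem}[Lipton and Zalcstein \cite{liptonzalcstein}]\label{thm:lz}
The word problem of a finitely generated free group is in $\cl{L}$.
\end{theorem}

Let $\chi:\F\to\Z$ be the morphism sending every $c_A$ to $1$ and the other letters to $0$. A certificate $g$ satisfies $\chi(g)\neq0$ and is a $|\chi(g)|$-th power.

\begin{lemma}\label{lem:rigidity}
In a graph labelled in $\F$, let $e$ be an arc with origin $o$. Let $R$ be the set of labels of closed walks beginning with $e$, and $T$ the set of labels of closed walks at $o$. Let $g\in R$. Then $R$ consists of certificates if and only if:
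\begin{enumerate}
\item[(a)] $g$ is a certificate;
\item[(b)] $g$ commutes with every element of $T$;
\item[(c)] $0\notin\chi(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $R$ consists of certificates. Then (a) and (c) hold. Let $h\in T$, and choose $l\geqslant2$ with $|\chi(g^lh^2)|\geqslant2$. The element $g^lh^2$ is in $R$, so it is a proper power. Theorem~\ref{thm:ls} gives (b).

Conversely, assume (a)--(c) and let $h\in R$. By (b) and (c), $g$ and $h$ are commuting non-trivial elements of a free group. So $h^l=g^m$ for some non-zero $l,m$. Since $g\notin\Per(\upsilon)$, we get $h\notin\Per(\upsilon)$, and $h$ is a certificate.
\end{proof}

These conditions will be tested through distances. Given integer costs on the arcs, let $\delta(s,t)\in\Z\cup\{\pm\infty\}$ be the infimum of the costs of walks from $s$ to $t$.

\begin{lemma}\label{lem:distance}
Fix a machine $M$, and an integer cost for each of its labels. In $\Gamma(M,w)$, the value $\delta(s,t)$ is an $\NL$-computable function of $(w,s,t)$. If $M$ is an $\m_1[\alpha]$-machine, it is $\cl{L}$-computable.
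\end{lemma}

\begin{proof}
Let $V$ be the vertex set. The existence of a walk between two given vertices, of length at most $|V|$ and cost at most a given bound, is an $\NL$ predicate. We have $\delta(s,t)=-\infty$ exactly when some vertex on a walk from $s$ to $t$ lies on a closed walk of negative cost and length at most $|V|$. Otherwise $\delta(s,t)$ is $+\infty$ or is attained at length at most $|V|$. This proves the first claim.

For $k=1$, the position of the head divides $V$ into layers $0,\dots,n$ of constant size. Arcs join equal or cyclically adjacent layers. Let $d(x,y)$ be the least cost of an arc from $x$ to $y$, or $+\infty$ if there is none. Eliminate the vertices other than $s,t$, treating the layers in the order $1,\dots,n,0$. Eliminating $v$ replaces $d(x,y)$ by
\[
\min\bigl(d(x,y),\ d(x,v)+d^*+d(v,y)\bigr),
\]
where $d^*=0$ if $d(v,v)\geqslant0$, $d^*=-\infty$ otherwise, and $+\infty$ is absorbing.

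At each stage, $d(x,y)$ is the infimum over non-empty walks whose inner vertices have been eliminated. A finite value is attained without repeating an inner vertex, and so has $O(\log n)$ bits. While layer $p$ is treated, an entry can differ from its initial value only if $x$ and $y$ both lie in $\{s,t\}$ or in the layers $0,p,p+1$. Only these boundedly many entries need to be stored. At the end, $\delta(s,t)$ is read off a graph with at most two vertices.
\end{proof}

\begin{theorem}\label{thm:complete}
Let $M$ be an $\m_\infty[\alpha_\C]$-machine. Then $\mathcal{L}(M)$ is $\NL$-reducible to finitely many members of $\C$. If $M$ is an $\m_1[\alpha_\C]$-machine, then $\mathcal{L}(M)$ is $\cl{L}$-reducible to them.
\end{theorem}

\begin{proof}
The labels of $M$ are fixed words on finitely many letters. Let $c_{A_1},\dots,c_{A_m}$ be the letters of the form $c_A$ among them. We describe a deterministic logspace reduction to $A_1,\dots,A_m$ which calls $\delta$ for three cost functions: the constant $1$, $\chi$ and $-\chi$. Both claims then follow from Lemma~\ref{lem:distance}. With the constant cost we can decide reachability. We can also produce a canonical shortest walk between two vertices, by always taking the first arc which decreases the distance to the target. Labels of such walks are recomputed when needed, and are never stored.

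By Lemma~\ref{lem:technical} and Theorem~\ref{thm:action}, $M$ accepts $w$ if and only if, for each marked arc $e$ of $\Gamma(M,w)$, the set $R$ of Lemma~\ref{lem:rigidity} consists of certificates. The reduction goes through the marked arcs $e$, skipping those which lie on no closed walk. Let $e$ go from $o$ to $o'$, and let $g$ be the label of $e$ followed by the canonical walk from $o'$ to $o$.

\emph{Condition (a).} Write $g=g_1\cdots g_r$ as a product of letters and inverse letters. Its reduced form is computed in logarithmic space by the following known procedure (cf.~\cite{elder}). Start with $i=0$. Find, by Theorem~\ref{thm:lz}, the largest $j\geqslant i$ with $g_{i+1}\cdots g_j=1$. Stop if $j=r$; otherwise output $g_{j+1}$ and repeat with $i=j+1$. The output follows a path in the Cayley tree which never returns to a vertex, so it is reduced. Removing mutually inverse first and last letters makes it cyclically reduced. If the result or its inverse is a cyclic shift of a positive power of some $c_{A_i}x_u$, then $i$ and $u$ are unique. In this case (a) is equivalent to $u\in A_i$, and we emit $(i,u)$. Otherwise we emit $\bot$.

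\emph{Condition (b).} For $v$ in the strongly connected component of $o$, let $p_v$ and $q_v$ be the labels of the canonical walks from $o$ to $v$ and from $v$ to $o$. Thus $p_o=q_o=1$. Using Theorem~\ref{thm:lz}, test whether $g$ commutes with each $p_vq_v$, and with $p_vhq_{v'}$ for each arc of the component from $v$ to $v'$ with label $h$. These elements are in $T$, so we emit $\bot$ if a test fails. If all tests succeed, the centraliser of $g$ contains all the elements
\[
(p_vhq_{v'})(p_{v'}q_{v'})^{-1}=p_vhp_{v'}^{-1}.
\]
Their product along a closed walk at $o$ is the label of that walk. Hence (b) holds.

\emph{Condition (c).} The set $\chi(R)\subseteq\Z$ is non-empty and closed under addition. It therefore contains $0$ if and only if $\inf\chi(R)\leqslant0\leqslant\sup\chi(R)$. These bounds are obtained from the label of $e$ and from $\delta(o',o)$ for the costs $\chi$ and $-\chi$. We emit $\bot$ if $0\in\chi(R)$.

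The reduction is correct by Lemma~\ref{lem:rigidity}.
\end{proof}

\section{Characterising Classes by Free Actions}

\subsection{Rational Subsets}

Let $G$ be finitely generated. The problem $\Rat(G)$ takes a finite graph labelled by words on the generators and their inverses, together with an initial and a final vertex. It asks whether some walk from the first to the second has label $1$ in $G$. This is a form of the rational subset membership problem.

We write $\F_2$ for the free group of rank two. The Baumslag--Solitar group $\BS$ is $\Z[1/2]\times\Z$ with the product $(r,p)(r',p')=(r+2^pr',p+p')$. It is generated by $(1,0)$ and $(0,1)$.

\begin{theorem}[\cite{haasezetzsche,ccz,mitranastiebe}]\label{thm:rat}
For $G=\F_2$, $\F_2\times\Z$, $\BS$ and $\F_2\times\F_2$, the problem $\Rat(G)$ is complete under logspace many-one reductions for $\cl{P}$, $\cl{NP}$, $\cl{PSPACE}$ and $\cl{RE}$ respectively.
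\end{theorem}

\begin{proof}
The first two cases belong to Haase and Zetzsche's classification for graph groups \cite{haasezetzsche}, and the third is due to Cadilhac, Chistikov and Zetzsche \cite{ccz}. For the fourth, every recursively enumerable language is accepted by a finite automaton with a register in $\F_2\times\F_2$ \cite{mitranastiebe}; the reduction takes the product of this automaton with the input word. Hardness for $\cl{NP}$ and $\cl{PSPACE}$ is often understood under polynomial-time reductions, so we check that logarithmic space suffices.

For $\F_2\times\Z$, we reduce from \textsc{Subset Sum}. Let $z$ generate the second factor. Consider vertices $i_0,\dots,i_j,o_0,\dots,o_j$ and the arcs
\[
i_0\xrightarrow{z}o_0,\qquad i_{l+1}\xrightarrow{y_l}i_l,\qquad o_l\xrightarrow{y_l^{-1}}i_l,\qquad o_l\xrightarrow{1}o_{l+1}\qquad(l<j),
\]
where the $y_l$ are fresh free generators. A walk from $i_j$ to $o_j$ with trivial free component uses $y_l$ and $y_l^{-1}$ equally often. It thus visits $i_l$ twice as often as $i_{l+1}$, and has label $z^{2^j}$. Such a walk exists, by induction on $j$. Chains of these gadgets produce $z^r$ for any integer $r$ written in binary, using $z^{-1}$ when $r<0$. Concatenate an optional chain for each number of the instance, and a compulsory chain for the opposite of the target. Finally, send the $r$-th fresh generator to $a^rba^{-r}$ in $\F_2=\langle a,b\rangle$, which is an embedding.

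For $\BS$, we reduce from the non-emptiness of an intersection $L_1\cap\dots\cap L_m$ of binary languages given by finite automata, with $m\geqslant2$ \cite{kozen}. Let $\gamma_i=2^{i-1}$ for $i<m$, and $\gamma_m=1-2^{m-1}$. In an automaton for $1L_i1$, give the label $(\gamma_id,m)$ to each transition reading $d$. These labels are words of length $O(m)$ on the generators. Connect the automata in series by arcs labelled by the identity, placing before, between and after them vertices with loops $(0,\pm m)$.

The labels of complete walks are the pairs $(\sum_i\gamma_iX_i,mp)$, where $p\in\Z$ is arbitrary and the digits of $X_i$ in base $2^m$ spell a word of $1L_i1$ at an arbitrary place, with zeros elsewhere. In each digit position, the sum $\sum_i\gamma_id_i$ has absolute value less than $2^m$. It vanishes exactly when the bits $d_i$ are all equal. Considering the lowest position where it does not vanish, we see that $\sum_i\gamma_iX_i=0$ if and only if all $X_i$ are equal. This can happen exactly when the intersection is non-empty.
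\end{proof}

\subsection{Rational Subsets as Cycles}

A cycle may pass through the test several times, and the labels of the successive passages could cancel. A free factor prevents this.

\begin{lemma}\label{lem:freelower}
Let $\alpha$ be a free action of a torsion-free group containing $G*\Z$, with $G$ finitely generated. Then the complement of $\Rat(G)$ is in $\Pred(\m_\infty[\alpha])$.
\end{lemma}

\begin{proof}
Here $\Per(\alpha)=\{1\}$. Let $t$ generate the free factor $\Z$. Given an instance, subdivide its arcs so that the labels lie in a fixed finite set. Let $R\subseteq G$ be the set of labels of walks from its initial to its final vertex. Take two copies of the instance. Join the final vertex of each copy to the initial vertex of the other, once by an arc labelled $t$ and once by a marked arc labelled $t^{-1}$.

Up to rotation, the marked closed walks have the labels $g_1tg_2t^{-1}\cdots g_{2l-1}tg_{2l}t^{-1}$, with $l\geqslant1$ and $g_i\in R$. If $1\in R$, one of them is trivial. If $1\notin R$, none is, by the normal form theorem for free products. Now apply Proposition~\ref{prop:families}.
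\end{proof}

\begin{theorem}\label{thm:free}
For every free action $\alpha$ of one of the following groups $H$, the class $\Pred(\m_\infty[\alpha])$ is as shown.
\[
\begin{array}{c|cccc}
H&\F_2&(\F_2\times\Z)*\Z&\BS*\Z&(\F_2\times\F_2)*\Z\\\hline
\Pred(\m_\infty[\alpha])&\cl{P}&\cl{coNP}&\cl{PSPACE}&\cl{coRE}
\end{array}
\]
\end{theorem}

\begin{proof}
Let $G$ and $\cl{K}$ be the corresponding group and class in Theorem~\ref{thm:rat}. We show that $\Pred(\m_\infty[\alpha])=\cl{coK}$. The group $H$ is torsion-free and contains $G*\Z$; in the first case, this is because $\F_2$ has a free subgroup of rank three. Lemma~\ref{lem:freelower} and Theorem~\ref{thm:necessary} give $\cl{coK}\subseteq\Pred(\m_\infty[\alpha])$.

By Lemma~\ref{lem:technical}, a machine $M$ rejects $w$ exactly when some marked arc of $\Gamma(M,w)$ begins a closed walk of label $1$. This is a disjunction of polynomially many instances of $\Rat(H)$. It remains to see that $\Rat(H)\in\cl{K}$. For $\F_2$ this is Theorem~\ref{thm:rat}.

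For $H=G*\Z$ we use saturation, in the manner of Benois \cite{benois}. Subdivide the arcs so that each label lies in a factor. Whenever a walk from $v$ to $v'$ has label $1$ and all its arcs are labelled in one factor, add an arc labelled $1$ from $v$ to $v'$, if there is none. This does not change the labels of walks. There are at most quadratically many additions. Each is justified by a positive instance of $\Rat(G)$, since $\Z$ embeds in $G$.

Once no addition is possible, every walk of label $1$ can be replaced by a single arc labelled $1$. Indeed, cut it into maximal segments labelled in one factor. If there are several, one of them has label $1$ by the normal form theorem, and replacing it by an arc lowers the number of non-trivial labels. For $\cl{PSPACE}$ we compute the saturation. For $\cl{NP}$ and $\cl{RE}$ we guess a sequence of additions producing the required arc, together with their witnesses.
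\end{proof}

\begin{remark}
For the Bernoulli shift, $[0,1]^{\N^*}\times[0,1]^H$ is again the Hilbert cube. The four microcosms then live on the space of \cite{nda} and, like $\m_\infty$, are generated by integer translations and permutations of coordinates.
\end{remark}

\section{Conclusion}

The results of Section 4 combine into the characterisation described in the introduction.

\begin{theorem}\label{thm:main}
For a class $\C$ of binary languages, the following are equivalent:
\begin{enumerate}
\item $\C$ is $\NL$-closed;
\item $\C=\Pred(\m_\infty[\alpha])$ for some action $\alpha$;
\item $\C=\Pred(\m_k[\alpha_\C])$ for all $k\in\N^*\cup\{\infty\}$.
\end{enumerate}
Moreover, $\C=\Pred(\m_1[\alpha_\C])$ as soon as $\C$ is $\cl{L}$-closed.
\end{theorem}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Theorem~\ref{thm:necessary}. Under (1), Theorems \ref{thm:sound} and \ref{thm:complete} give
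\[
\C\subseteq\Pred(\m_1[\alpha_\C])\subseteq\Pred(\m_k[\alpha_\C])\subseteq\Pred(\m_\infty[\alpha_\C])\subseteq\C .
\]
The last claim follows in the same way from the second part of Theorem~\ref{thm:complete}.
\end{proof}

For the trivial action, a graph is safe when no marked arc lies on a closed walk. This is a $\cl{coNL}$ property, so we recover Seiller's equality $\Pred(\m_\infty)=\cl{coNL}$ as the least case. We neither use nor reprove his result for finite $k$. For a fixed finite $k$ our conditions are only sufficient, and we leave open the exact range of $\alpha\mapsto\Pred(\m_k[\alpha])$.

\subsection{The Logical View}

Since every microcosm yields a model of multiplicative-additive linear logic, each class in Examples~\ref{ex:closed} is the class of predicates computed by the machines of such a model. One test and one kind of graphing serve for deterministic, nondeterministic, probabilistic and quantum classes alike. The universal form of the test forces closure under conjunction, but it does not force the class to be co-nondeterministic.

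When an $\NL$-closed class $\C$ has a complete language $A$ under logspace reductions, three generators suffice. Let $\alpha$ be the restriction of $\upsilon$ to $\langle x_0,x_1,c_A\rangle$. Then $\Pred(\m_\infty[\alpha])$ is contained in $\C$, is $\NL$-closed, and contains $A$ by the proof of Theorem~\ref{thm:sound}. It is thus equal to $\C$. This applies to $\cl{NP}$, although the action then encodes a complete problem. We know of no description of $\cl{NP}$ in the style of Theorem~\ref{thm:free}.

\subsection{The Geometric View}

Two microcosms are \emph{orbit equivalent} if, up to null sets, a non-singular isomorphism of their spaces carries orbits onto orbits. We need the following facts about actions of countable groups on atomless probability spaces \cite{dye,ornsteinweiss,kechrismiller}. Actions of amenable groups have hyperfinite orbit relations, and any two ergodic ones are orbit equivalent through a measure-preserving map. Subrelations of hyperfinite relations are hyperfinite. A group with a free action whose orbit relation is hyperfinite is amenable.

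\begin{theorem}\label{thm:geometry}
\begin{enumerate}
\item The microcosms $\m_\infty[\alpha_\C]$ all have the same orbits, and are orbit equivalent to $\m_\infty$.
\item Every $\NL$-closed class is also characterised by a microcosm $\m_\infty[\alpha]$ which is not orbit equivalent to $\m_\infty$.
\item There are three free actions $\alpha$ of finitely generated groups, with the same orbits, for which $\Pred(\m_\infty[\alpha])$ is respectively $\cl{P}$, $\cl{PSPACE}$, and a class containing an undecidable language.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\mathfrak{S}$ be the group of finitely supported permutations of $\N^*$. By Theorem~\ref{thm:action}, the orbits of $\m_\infty[\alpha_\C]$ are the sets $\Z\times O$, where $O$ is an orbit of $\mathfrak{S}\times\Lambda$ on $[0,1]^{\N^*}\times[0,1)$ and $\Lambda$ acts by rotations. They do not depend on $\C$. The action of $\mathfrak{S}$ on the Hilbert cube is ergodic by the Hewitt--Savage law. That of $\Lambda$ is ergodic, hence so is that of $\mathfrak{S}\times\Lambda$. Both $\mathfrak{S}$ and $\mathfrak{S}\times\Lambda$ are amenable, so their actions are orbit equivalent. Take the product of this equivalence with the identity of $\Z$.

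(2) Let $B$ be a countable non-amenable torsion group, for instance the free Burnside group of rank $2$ and exponent $665$ \cite{adian}. Let $\alpha$ be the product of $\alpha_\C$ with the Bernoulli shift of $B$, an action of the direct product of the two groups. Since $B$ is a torsion group, $\Per(\alpha)=\Per(\alpha_\C)\times B$. Erasing the second component of the labels therefore does not affect safety. By Lemma~\ref{lem:technical}, $\Pred(\m_\infty[\alpha])=\Pred(\m_\infty[\alpha_\C])=\C$. On a block, which has measure $1$, the orbit relation of $\m_\infty[\alpha]$ contains that of a free action of $B$. It is thus not hyperfinite, whereas that of $\m_\infty$ is.

(3) We use a standard change of free factor (see \cite{bowen}). Start from the Bernoulli shift of $\F_2=\langle a\rangle*\langle t\rangle$, in which $a$ is ergodic. Let $G$ be countably infinite and amenable. Transporting its Bernoulli shift through an orbit equivalence gives a free action of $G$ with the same orbits as $\langle a\rangle$. We discard an invariant null set so that this holds everywhere. Together with $t$, we get an action of $G*\Z$ with the same orbits as $\F_2$.

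At each point, a non-trivial element of $G$ acts as a non-zero power of $a$. So a non-trivial normal form of $G*\Z$ acts at each point as a non-trivial element of $\F_2$, and the action is free. Now take $G=\Z$, $\BS$ and $\Z\wr\Z$, which are amenable and torsion-free. The first two give $\cl{P}$ and $\cl{PSPACE}$ by Theorem~\ref{thm:free}. For the third, $\Rat(\Z\wr\Z)$ is undecidable \cite{lsz}, and Lemma~\ref{lem:freelower} applies.
\end{proof}

The equivalence of actions is left informal in \cite{nda}, where the invariant proposed to tell actions apart is cost, an invariant of orbit equivalence. Parts (1) and (2) refute the conjecture made there, for orbit equivalence and for every finer equivalence. Part (1) also shows that no invariant of the orbit relation can separate $\NL$-closed classes by itself, since the relation of $\m_\infty$ carries all of them. By Lemma~\ref{lem:technical}, the class is determined by the group together with the set $\Per(\alpha)$, and the orbit relation retains neither.

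\end{document}
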